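\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{idea}{Idea of the proof}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
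\newcommand{\eps}{\varepsilon}\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Counting toric Fano varieties]{The number of $\eps$-log canonical toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25, 14J45; Secondary 52B20, 11H06}
\keywords{Toric Fano varieties, minimal log discrepancy, effective boundedness,
lattice polytopes, Sylvester sequences, Picard number}

\begin{abstract}
By a theorem of Borisov and Borisov, the number $\cT_{n,\eps}$ of $\eps$-log
canonical toric Fano varieties of dimension $n$ is finite. Moraga asked for
upper and lower bounds on this number and for its dependence on $\eps$. We prove
that, for every $n\ge2$, the quantity $\log\cT_{n,\eps}$ has exact order
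$\eps^{-(2^{n-1}-1)}$. The same holds if only $\Q$-factorial varieties are
counted, and the largest Picard number also has this order.

Our estimates for $\cT_{n,\eps}$ are explicit and uniform in the dimension. For
$\eps=1/q$, they identify $\log\cT_{n,\eps}$ with $t_n/q$ up to a factor
$n^{O(n)}$, where $t_1=q$ and $t_{i+1}=t_i(t_i+1)$. The number $t_n$ grows doubly
exponentially in $n$.

For the upper bound, we place every Fano polytope in question in a lattice box
with sides $n^5t_1,\dots,n^5t_n$ and count its plane sections. For the lower
bound, we inscribe a paraboloid consisting of primitive lattice points in a
Sylvester simplex.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

\subsection{Toric Fano varieties}
A \emph{Fano variety} is a normal complex projective variety $X$ whose
anticanonical divisor is $\Q$-Cartier and ample. For $0<\eps\le1$, the variety
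$X$ is \emph{$\eps$-log canonical} ($\eps$-lc) if every prime divisor over $X$
has log discrepancy at least $\eps$. Thus $1$-lc means canonical. Put
\[
 \cT_{n,\eps}=\#\{\text{$\eps$-lc toric Fano varieties of dimension $n$}\}/\!\simeq,
\]
and let $\cT^{\Q}_{n,\eps}$ count the $\Q$-factorial ones.

\smallskip\noindent\emph{The polytopes.} A \emph{Fano polytope} is a polytope
$P\subset\R^n$ with $0\in\inte P$ whose vertices are primitive vectors of $\Z^n$.
The cones over its proper faces define a toric Fano variety $X_P$, and every
toric Fano variety is of this form. For a positive integer $q$, the variety $X_P$
is $1/q$-lc exactly when
\begin{equation}\label{eq:lc}
 \inte P\cap q\Z^n=\{0\}
\end{equation}
(Fact~\ref{fact:toric}). In this case we also call $P$ itself $1/q$-lc.

\smallskip\noindent\emph{The Sylvester numbers.} Given $q$, define
\begin{equation}\label{eq:sylvester}
 t_1=q,\qquad t_{i+1}=t_i(t_i+1),\qquad
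 M_{n,q}=\frac{t_n}{q}=\prod_{i=1}^{n-1}(t_i+1).
\end{equation}
For $q=1$ the numbers $t_i+1$ form Sylvester's sequence $2,3,7,43,1807,\dots$.
By induction $q^{2^{i-1}}\le t_i<t_i+1\le(q+1)^{2^{i-1}}$, and hence
\begin{equation}\label{eq:M-size}
 q^{2^{n-1}-1}\le M_{n,q}\le(q+1)^{2^{n-1}-1}.
\end{equation}

\subsection{History and motivation}
Borisov and Borisov proved that $\cT_{n,\eps}$ is finite \cite{BB92}. This is the
toric case of the boundedness of $\eps$-lc Fano varieties, established in general
by Birkar \cite{Bir21}. Exact values come from classification:
$\cT_{2,1}=16$, and Kasprzyk found $\cT_{3,1}=674\,688$ \cite{Kas10}. Moraga posed
the problem of bounding $\cT_{n,\eps}$ from both sides by explicit functions of
$n$ and $\eps$, and of describing how it depends on $\eps$
\cite[Problem~2.3]{Mor26}.

The effective results known to us concern the size of a single polytope. Hensley
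bounded the volume of a lattice polytope with a given positive number of interior
lattice points \cite{Hen83}. Lagarias and Ziegler \cite{LZ91} and Pikhurko
\cite{Pik01} treated interior points of $q\Z^n$. The examples of Zaks, Perles and
Wills \cite{ZPW82}, and their variants for $q\Z^n$ in \cite{LZ91}, show that
Sylvester numbers are unavoidable. For $q=1$, Averkov, Kr\"umpelmann and Nill
obtained sharp and nearly sharp volume bounds for simplices \cite{AKN15,AKN20}.
Ambro determined how close the origin can be to the boundary of a $1/q$-lc Fano
polytope, and thereby the sharp lower bound for the $\alpha$-invariant
\cite{Amb16}.

The enumeration of lattice polytopes by volume goes back to Arnold
\cite{Arn80}. B\'ar\'any and Pach \cite{BP92} for $n=2$, and B\'ar\'any and
Vershik \cite{BV92} in general, proved that there are at most
$\exp(C_nV^{(n-1)/(n+1)})$ lattice polytopes of volume at most $V$, up to affine
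unimodular equivalence. Together with the volume bound of \cite{LZ91}, this bounds
$\log\cT_{n,\eps}$ by a power of $1/\eps$ whose exponent has order $n2^n$. For
$n\ge3$, even the optimal volume bound does not give the correct exponent by this
method (Example~\ref{ex:volume-count}).

\subsection{Main results}
Throughout, $n\ge2$. Our first result answers Moraga's problem.

\begin{mainresult}[Sections~\ref{sec:upper} and~\ref{sec:lower}]\label{thm:count}
For every integer $q\ge1$,
\[
 (100n)^{-n}\,M_{n,q}\ \le\ \log\cT_{n,1/q}\ \le\ n^{5n}\,M_{n,q}.
\]
The largest rank of the divisor class group of a $1/q$-lc toric Fano $n$-fold
lies between the same two bounds.
\end{mainresult}

Write $f\asymp_ng$ if $f/g$ lies between two positive constants depending only
on $n$. Since $\cT_{n,\eps}$ is monotone in $\eps$, Theorem~\ref{thm:count} and
\eqref{eq:M-size} give the following.

\begin{corollary}[Dependence on $\eps$]\label{cor:epsilon}
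For every $0<\eps\le1$,
\[
 (100n)^{-n}\lfloor1/\eps\rfloor^{2^{n-1}-1}\le\log\cT_{n,\eps}
 \le n^{5n}\bigl(\lceil1/\eps\rceil+1\bigr)^{2^{n-1}-1}.
\]
In particular, $\log\cT_{n,\eps}\asymp_n\eps^{-(2^{n-1}-1)}$.
\end{corollary}

The exponents for surfaces, threefolds and fourfolds are thus $1$, $3$ and $7$.
For fixed $q$, the theorem also determines the leading term of
$\log\log\cT_{n,1/q}$ as $n\to\infty$ (Example~\ref{ex:dimension}).

The varieties used for Theorem~\ref{thm:count} need not be $\Q$-factorial. A
second construction shows that imposing this condition does not change the
exponent.

\begin{mainresult}[Section~\ref{sec:simplicial}]\label{thm:factorial}
Let $\rho_{n,\eps}$ be the largest Picard number of an $\eps$-lc toric Fano
$n$-fold. For $0<\eps\le1$,
\[
 \log\cT^{\Q}_{n,\eps}\ \asymp_n\ \rho_{n,\eps}\ \asymp_n\ \eps^{-(2^{n-1}-1)}.
\]
Picard numbers of this order are attained by $\Q$-factorial varieties.
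\end{mainresult}

By contrast, a Gorenstein $\Q$-factorial toric Fano $n$-fold has Picard number at
most $2n$ \cite{Cas06}. Theorem~\ref{thm:factorial} also limits every bound on
the Picard number of arbitrary $\eps$-lc Fano $n$-folds: if such a bound is
polynomial in $1/\eps$, its degree is at least $2^{n-1}-1$.

All our upper bounds rest on one statement about the shape of the polytopes.

\begin{mainresult}[Section~\ref{sec:box}]\label{thm:box}
Let $P\subset\R^n$ be a lattice polytope satisfying \eqref{eq:lc}. After a change
of coordinates in $\GL_n(\Z)$,
\[
 \max_Px_i-\min_Px_i\le\tfrac12n^5t_i\qquad(1\le i\le n).
\]
In particular, $\vol P\le n^{5n}M_{n+1,q}$.
\end{mainresult}

The volume bound is optimal up to a factor $n^{O(n)}$
(Example~\ref{ex:volume}). Hence the largest volume of a $1/q$-lc Fano polytope
has exact order $q^{2^n-1}$.

\subsection{The model calculation}\label{subsec:model}
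Take $n=2$. The triangle with vertices $(1,0)$ and $(-q,\pm q(q+1))$ satisfies
\eqref{eq:lc}. It contains the Fano triangle
\[
 \Gamma=\conv\{(1,0),(-q,1),(-q,-1)\}
\]
and the points
\[
 p_k=\bigl(-k,\ 1+k(q-k)\bigr),\qquad k\in\Z,\quad\sqrt q\le k<q.
\]
Each $p_k$ is primitive, because its second coordinate is $1$ modulo $k$. These
points lie on a concave parabola through $(-q,1)$. The tangent at $p_k$ passes
over $(1,0)$ at height $(k+1)^2-q>0$. So we may add any subset of the $p_k$ to
$\Gamma$ as new vertices. This gives at least $2^{q-\sqrt q-1}$ polygons, all
$1/q$-lc and Fano. At most $(q+3)^2$ of them lie in one $\GL_2(\Z)$-orbit. Thus
\[
 \log\cT_{2,1/q}\ge(\log2-o(1))\,q .
\]
The parabola fits because the height of the large triangle is of the order of the
square of its width. In every dimension, the recursion
$t_n=t_{n-1}(t_{n-1}+1)$ provides the same relation between the two longest sides.

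\subsection{Ideas of the proofs}
\emph{The box.} If a lattice polytope has an interior point in $q\Z^m$, then it
has one at relative depth at least $q/t_{m+1}$, measured from any prescribed
center (Proposition~\ref{prop:deep}). We apply this to the projections of $P$
along its longest lattice directions. The fiber over the deep point contains at
most one interior point of $q\Z^n$, so these directions cannot be too long. Each
direction is estimated separately. Consequently the errors are not squared at
every step of an induction, and the total loss is only $n^{O(n)}$.

\emph{The upper bound.} We cut the box by lattice planes parallel to its two
longest sides. A section of $P$ is described by two concave sequences, hence
essentially by four integer partitions. Since $t_n$ is close to $t_{n-1}^2$, a
partition of size about $t_n$ costs a bounded number of bits for each column of
the section. The box has about $M_{n,q}$ columns.

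\emph{The lower bounds.} Conversely, an integral paraboloid provides one free
bit in a positive proportion of the columns. The use of a parabola to produce
many lattice polygons is due to Arnold \cite{Arn80}. We choose its constant term
to be $\pm1$, which makes all the points primitive. For $\Q$-factoriality we use
a quadratic form inducing a triangulation, and separate the paraboloid from the
fixed vertices by a layer of points in general position.

\subsection{Organization and conventions}
Part~\ref{part:shape} recalls the background and proves Theorem~\ref{thm:box}.
Part~\ref{part:count} proves Theorem~\ref{thm:count}. Part~\ref{part:factorial}
proves Theorem~\ref{thm:factorial} and gives examples. The two lower-bound
constructions do not use Sections~\ref{sec:deep} and~\ref{sec:box}.

Logarithms are natural, $\N=\{0,1,2,\dots\}$, and $\vol$ is Lebesgue measure. A
\emph{$q$-point} of $\R^m$ is an element of $q\Z^m$. The numbers $t_i$ always
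refer to the current value of $q$.

\part{Background and the shape of the polytopes}\label{part:shape}

\section{Background}\label{sec:background}

\subsection{The toric dictionary}

\begin{fact}[{\cite{BB92}, \cite[\S\S4.1--4.2, 8.3, 11.4]{CLS11}}]\label{fact:toric}
The assignment $P\mapsto X_P$ is a bijection from $\GL_n(\Z)$-orbits of Fano
polytopes to isomorphism classes of toric Fano $n$-folds. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X_P$ is $\eps$-lc if and only if $\inte(\eps P)\cap\Z^n=\{0\}$;
\item $\rank\Cl(X_P)$ is the number of vertices of $P$ minus $n$;
\item $X_P$ is $\Q$-factorial if and only if every facet of $P$ is a simplex.
\end{enumerate}
\end{fact}

Abstract and toric isomorphism give the same classes, since the automorphism
group of a complete toric variety is a linear algebraic group and its maximal tori
are conjugate. The Picard number is at most $\rank\Cl$, with equality in the
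$\Q$-factorial case. The varieties $\PP^n$, $\PP^1\times\PP^{n-1}$ and the blow-up
of $\PP^n$ at a point show that
\begin{equation}\label{eq:trivial}
 \log\cT_{n,\eps}\ge\log\cT^{\Q}_{n,\eps}\ge\log3>1 .
\end{equation}

\subsection{Geometry of numbers}
Let $K=-K\subset\R^n$ be a convex body, with norm $\|\cdot\|_K$. Its $j$-th
\emph{successive minimum} $\lambda_j$ is the least $\lambda$ for which $\lambda K$
contains $j$ linearly independent vectors of $\Z^n$. Let $\lambda_j^*$ be the
successive minima of the dual lattice for the dual norm
$\|\varphi\|_K^*=\max_K\varphi$.

\begin{fact}\label{fact:numbers}\mbox{}
\begin{enumerate}[label=\textup{(\roman*)}]
\item (Minkowski \cite[Ch.~III]{Cas59}.) If $\vol K\ge2^n$, then $K$ contains a
nonzero lattice point.
\item (Transference.) We have $\lambda_j\lambda^*_{n-j+1}\le n^{3/2}$ for all $j$.
\item (Bases \cite[Ch.~V, Lem.~8]{Cas59}.) The dual lattice has a basis
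$\varphi_1,\dots,\varphi_n$ with $\|\varphi_i\|_K^*\le\max(1,i/2)\lambda_i^*$.
\item (Centroids \cite[\S34]{BF34}.) If $c$ is the centroid of a convex body
$P\subset\R^n$, then $-(P-c)\subset n(P-c)$.
\end{enumerate}
\end{fact}

For an ellipsoid, (ii) holds with the bound $n$ by Banaszczyk's theorem
\cite[Thm.~2.1]{Ban93}. The general case follows by choosing a John ellipsoid
$E\subset K\subset\sqrt n\,E$.

\subsection{Sylvester identities}
The recursion \eqref{eq:sylvester} gives $1/t_i-1/t_{i+1}=1/(t_i+1)$ and
$t_{i+1}-t_i=t_i^2$. Hence, for $j\ge0$,
\begin{equation}\label{eq:identities}
 1-\sum_{i=1}^j\frac q{t_i+1}=\frac q{t_{j+1}}=\prod_{i=1}^j\frac1{t_i+1},
 \qquad \sum_{i=1}^jt_i^2=t_{j+1}-q .
\end{equation}
Every $t_i$ is divisible by $q$.

\section{Deep lattice points}\label{sec:deep}

\subsection{A Diophantine lemma}
The following lemma is a form of Ambro's sharp approximation theorem
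\cite{Amb16}. Its proof combines Averkov's product--sum inequalities \cite{Ave12}
with Soundararajan's argument for Egyptian fractions \cite{Sou05}, as was done
for $q=1$ in \cite{AKN15}. We include the proof for completeness.

\begin{lemma}\label{lem:diophantine}
Let $\beta_1,\dots,\beta_k>0$ satisfy $\sum_i\beta_i<1$. Suppose that there is no
nonzero $a\in\N^k$ with
\begin{equation}\label{eq:approx}
 qa_i\le(1+qA)\beta_i\quad\text{for all }i,\qquad A=\textstyle\sum_ia_i .
\end{equation}
Then $1-\sum_i\beta_i\ge q/t_{k+1}$.
\end{lemma}

\begin{proof}
Arrange that $\beta_1\ge\dots\ge\beta_k$. We first show that
\begin{equation}\label{eq:product-sum}
 \prod_{i\le j}\frac{\beta_i}q<1-\sum_{i\le j}\beta_i\qquad(1\le j\le k).
\end{equation}
The linear map $a\mapsto(a_i-A\beta_i)_{i\le j}$ of $\R^j$ has determinant
$1-\sum_{i\le j}\beta_i$. If \eqref{eq:product-sum} fails, the symmetric body
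defined by $|a_i-A\beta_i|\le\beta_i/q$ therefore has volume at least $2^j$. It
contains a nonzero integral vector $a$, and after changing its sign we have
$A\ge0$. Then $a_i\ge-\beta_i/q>-1$, so $a\in\N^j$. Extending $a$ by zeros gives a
solution of \eqref{eq:approx}, contrary to the hypothesis.

Put $\gamma_i=q/(t_i+1)$. By \eqref{eq:identities}, it suffices to prove
$\sum_{i\le j}\beta_i\le\sum_{i\le j}\gamma_i$ for all $j\le k$. Suppose that $j$
is the first index where this fails. Comparing \eqref{eq:product-sum} with
\eqref{eq:identities} gives $\prod_{i\le j}\beta_i<\prod_{i\le j}\gamma_i$. Let
$l\le j$ be maximal with $\prod_{i=l}^j\beta_i\le\prod_{i=l}^j\gamma_i$. By
maximality,
\[
 D_s:=\sum_{i=l}^s\log(\gamma_i/\beta_i)\ge0\qquad(l\le s\le j).
\]
The inequality $u-1\ge\log u$ and summation by parts now give
\[
 \sum_{i=l}^j(\gamma_i-\beta_i)\ge\sum_{i=l}^j\beta_i\log\frac{\gamma_i}{\beta_i}
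 =\sum_{s=l}^{j-1}(\beta_s-\beta_{s+1})D_s+\beta_jD_j\ge0 .
\]
Adding the inequality for the index $l-1$ contradicts the choice of $j$.
\end{proof}

\subsection{Depth from an arbitrary center}
A projection of a $1/q$-lc polytope may have many interior $q$-points, some very
close to its boundary. We need only one of them to be deep.

\begin{proposition}\label{prop:deep}
Let $P\subset\R^m$ be a lattice polytope with an interior $q$-point, and let $c$ be
any point of $P$. Then there is a $q$-point of the form
\[
 \delta c+(1-\delta)p,\qquad p\in P,\quad q/t_{m+1}\le\delta\le1 .
\]
\end{proposition}

\begin{idea}
A solution of \eqref{eq:approx} moves a $q$-point away from nearby vertices. This
substitution comes from Hensley and Lagarias--Ziegler \cite{Hen83,LZ91}, and it is
applied to an extremal interior point in \cite{Pik01,AKN20}. We apply it to the
point with the largest coefficient of $c$. No integrality of $c$ is needed.
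\end{idea}

\begin{proof}
For $x\in P$, let $\delta(x)$ be the largest $\delta\in[0,1]$ with
$x\in\delta c+(1-\delta)P$. This number is positive on $\inte P$. Choose a
$q$-point $x\in P$ maximizing $\delta=\delta(x)$; then $\delta>0$. If $\delta=1$,
which includes the case $m=0$, we are done.

Otherwise $x=\delta c+(1-\delta)p$ with $p$ on a proper face of $P$, since an
interior $p$ would allow us to increase $\delta$. Carath\'eodory's theorem on that
face gives
\[
 x=\delta c+\sum_{i=1}^k\beta_iv_i,\qquad k\le m,\quad\beta_i>0,\quad
 \sum_i\beta_i=1-\delta,
\]
with vertices $v_i$ of $P$. If a nonzero $a\in\N^k$ satisfied \eqref{eq:approx},
then
\[
 x'=(1+qA)x-q\sum_ia_iv_i=(1+qA)\delta c+\sum_i\bigl((1+qA)\beta_i-qa_i\bigr)v_i
\]
would be a $q$-point. The coefficients on the right are nonnegative and have sum
$1$, so $x'\in P$ and $\delta(x')\ge(1+qA)\delta>\delta$. This is impossible.
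Lemma~\ref{lem:diophantine} gives $\delta\ge q/t_{k+1}\ge q/t_{m+1}$.
\end{proof}

\section{The Sylvester box}\label{sec:box}

Projection along long lattice directions is a standard tool for polytopes with
few interior lattice points; see for example \cite{NZ11}. Proposition~\ref{prop:deep}
makes the resulting estimate nearly lossless.

\begin{proposition}\label{prop:minima}
Let $P\subset\R^n$ be a lattice polytope satisfying \eqref{eq:lc}. The successive
minima of $K=P-P$ satisfy
\[
 \lambda_j\ge\frac2{(n+1)^2\,t_{n-j+1}}\qquad(1\le j\le n).
\]
\end{proposition}

\begin{proof}
Choose linearly independent $u_1,\dots,u_j\in\Z^n$ of $K$-norm at most $\lambda_j$.
Let $V$ be their span and $\pi:\R^n\to\R^n/V$ the projection. With respect to
$\pi(\Z^n)$, the image $\pi(P)$ is a lattice polytope of dimension $n-j$ with the
interior $q$-point $0$.

Let $c$ be the centroid of $P$, and apply Proposition~\ref{prop:deep} to $\pi(P)$
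and $\pi(c)$. We obtain $x=\delta c+(1-\delta)p$, with $p\in P$ and
$\delta\ge q/t_{n-j+1}$, such that $\pi(x)\in q\,\pi(\Z^n)$. By
Fact~\ref{fact:numbers}(iv) we have $K\subset(n+1)(P-c)$, and therefore
\begin{equation}\label{eq:ball}
 x+\frac\delta{n+1}K\subset P .
\end{equation}

Write $x=z_0+q\sum_is_iu_i$ with $z_0\in q\Z^n$ and $s_i\in\R$. Replace
$s_2,\dots,s_j$ by nearest integers, and replace $s_1$ by either
$\lfloor s_1\rfloor$ or $\lfloor s_1\rfloor+1$. This produces two distinct
$q$-points at $K$-distance at most $q\lambda_j(j+1)/2$ from $x$. By \eqref{eq:lc}
they are not both interior to $P$. Hence \eqref{eq:ball} forces
\[
 \frac{q\lambda_j(j+1)}2\ge\frac\delta{n+1}\ge\frac q{(n+1)t_{n-j+1}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
For $K=P-P$ we have $\|\varphi\|^*_K=\max_P\varphi-\min_P\varphi$.
Proposition~\ref{prop:minima} and Fact~\ref{fact:numbers}(ii) give
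$\lambda_i^*\le n^{3/2}(n+1)^2t_i/2$. The basis of Fact~\ref{fact:numbers}(iii)
therefore satisfies
\[
 \|\varphi_i\|_K^*\le\tfrac14n^{5/2}(n+1)^2t_i\le\tfrac9{16}n^{9/2}t_i
 \le\tfrac12n^5t_i ,
\]
since $n\ge2$. Use the $\varphi_i$ as coordinates. The volume of $P$ is at most the
product of these widths, and $t_1\cdots t_n\le M_{n+1,q}$.
\end{proof}

\part{The counting theorem}\label{part:count}

\section{The upper bound}\label{sec:upper}

\subsection{Concave sequences}

\begin{lemma}\label{lem:sequences}
Let $s\ge64$, and fix a set $S$ of at most $s$ consecutive integers. There are at
most $e^{9s/4}$ sequences $(\lfloor f(k)\rfloor)_{k\in I}$, where $I\subset S$ is a
nonempty interval and $f:I\to[-s^2/64,\,s^2/64]$ is concave.
\end{lemma}

\begin{proof}
For $N>0$, the number of partitions of integers not exceeding $N$ is at most
\[
 \inf_{u>0}e^{Nu}\prod_{i\ge1}(1-e^{-iu})^{-1}
 \le\inf_{u>0}\exp\Bigl(Nu+\frac{\pi^2}{6u}\Bigr)=\exp\bigl(\pi\sqrt{2N/3}\bigr).
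\]

Put $d_k=\lfloor f(k+1)-f(k)\rfloor$. These integers are nonincreasing. Since $f$
first increases and then decreases, the positive $d_k$ have sum at most $s^2/32$.
The absolute values of the negative ones have sum at most $s^2/32+s\le s^2/16$.
Given $I$, the sequence $(d_k)$ is thus determined by two partitions of size at most
$s^2/16$. Moreover,
\[
 \lfloor f(k+1)\rfloor-\lfloor f(k)\rfloor-d_k\in\{0,1\}.
\]
There are at most $s^2$ choices for $I$, at most $s^2$ for the first term, and at
most $2^s$ for these corrections. The logarithm of the number of sequences is at
most
\[
 4\log s+s\log2+\frac{\pi s}2\sqrt{2/3}\le(0.26+0.70+1.29)s=\frac{9s}4 .\qedhere
\]
\end{proof}

\subsection{Plane sections}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:count}]
By Theorem~\ref{thm:box}, every $1/q$-lc Fano polytope is equivalent to a polytope
$P$ in the box $|x_i|\le n^5t_i/2$. In this box, $x_i$ takes at most $n^5(t_i+1)$
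integer values. Put $s=n^5(t_{n-1}+1)$. Then $s\ge64$, and $|x_n|\le s^2/64$ on the
box, because $n^5\ge32$.

Fix integer values of $x_1,\dots,x_{n-2}$. The integers $k$ for which the line
$x_{n-1}=k$ meets the corresponding plane section of $P$ form an interval $I$,
possibly empty. For $k\in I$, write the intersection as
$-f_-(k)\le x_n\le f_+(k)$. Both $f_\pm$ are concave, and the sequences
$\lfloor f_\pm\rfloor$ determine the lattice points of the section. By
Lemma~\ref{lem:sequences}, there are at most $1+e^{9s/2}\le e^{5s}$ possibilities
for this set of lattice points. Since $P$ is the convex hull of its lattice points,
\[
 \log\cT_{n,1/q}\le5s\prod_{i=1}^{n-2}n^5(t_i+1)=5n^{5(n-1)}M_{n,q}\le n^{5n}M_{n,q}.
\]

A line parallel to the last axis contains at most two vertices of $P$. Thus $P$ has
at most $2n^{5(n-1)}M_{n,q}$ vertices, which bounds $\rank\Cl(X_P)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

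In this section and the next, put $m=n-1$ and write the points of $\R^n$ as
$(x,h)\in\R^m\times\R$. We call $h$ the \emph{height}.

\subsection{Two nested simplices}
Let $\Delta\subset\R^m$ be the simplex with vertices
\[
 v_0=(-q,\dots,-q),\qquad v_i=v_0+(t_i+1)e_i\quad(1\le i\le m).
\]
This is a Sylvester simplex of the kind used in \cite{ZPW82,LZ91}. Its barycentric
coordinates are
\[
 y_i(x)=\frac{x_i+q}{t_i+1}\quad(1\le i\le m),\qquad y_0=1-y_1-\dots-y_m .
\]
By \eqref{eq:identities}, $y_0(0)=q/t_n$, so $0\in\inte\Delta$. Define
\[
 \Gamma=\{(x,h):x\in\Delta,\ |h|\le y_0(x)\}\ \subset\
 \Sigma=\{(x,h):x\in\Delta,\ |h|\le t_ny_0(x)\}.
\]
The vertices of the simplex $\Gamma$ are $(v_0,\pm1)$ and $(v_1,0),\dots,(v_m,0)$.

\begin{lemma}\label{lem:sandwich}
If $S\subset\Sigma$ is a set of primitive lattice points, then $\conv(\Gamma\cup S)$
is a $1/q$-lc Fano polytope.
\end{lemma}

\begin{proof}
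The origin is interior to $\Gamma$, and $(v_0,\pm1)$ is primitive. If $m=1$, then
$v_1=1$. If $m\ge2$ and $i\ge1$, then $v_i$ has one coordinate equal to $-q$ and
another equal to $t_i+1-q\equiv1\pmod q$. So all vertices of $\Gamma$ are primitive.

It remains to check \eqref{eq:lc} for $\Sigma$. Let $(x,h)$ be an interior
$q$-point. Then $x_i>-q$, and hence $x_i\ge0$, for all $i$. If some $x_i\ge q$, then
$y_0(x)\le q/t_n-q/(t_i+1)\le0$, which is impossible. So $x=0$, and
$|h|<t_ny_0(0)=q$ gives $h=0$.
\end{proof}

We obtain primitive points from the following observation: if $g\in\Z[x_1,\dots,x_m]$
has constant term $\pm1$, then
\begin{equation}\label{eq:primitive}
 (x,g(x))\ \text{is primitive for every }x\in\Z^m .
\end{equation}
Indeed, a common divisor of the $x_i$ divides $g(x)-g(0)$.

\subsection{A paraboloid of primitive points}

\begin{proposition}\label{prop:paraboloid}
Suppose that $t_m>64$. Then $\Sigma$ contains a set $S$ of primitive lattice points
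with
\[
 |S|\ge\frac{M_{n,q}}{64\,(4n)^{n-2}}
\]
such that no $p\in S$ lies in $\conv(\Gamma\cup(S\setminus\{p\}))$.
\end{proposition}

\begin{proof}
Put $\tau=t_m$, $a=\lceil\tau/4\rceil$ and $b=\lfloor\tau/64\rfloor$. Let
$\xi(x)=x_m$ if $m\ge2$, and $\xi(x)=-x_1$ if $m=1$. Define
\begin{gather*}
 \cX=\Bigl\{x\in\Z^m:\ 0\le x_i+q\le\frac{t_i+1}{4n}\ \ (i<m),\quad
 a\le\xi(x)\le a+b\Bigr\},\\
 g(x)=1+2a\,\xi(x)-|x|^2,\qquad S=\{(x,g(x)):x\in\cX\}.
\end{gather*}
There are at least $(t_i+1)/(4n)$ choices for each $x_i$ with $i<m$, and at least
$(\tau+1)/64$ choices for $x_m$. This gives the bound on $|S|$. Primitivity is
\eqref{eq:primitive}.

\emph{The points lie below the top of $\Sigma$.} We have $g\le1+a^2$ everywhere. Let
$x\in\cX$. If $m\ge2$, then $q\le t_{m-1}\le\sqrt\tau\le\tau/8$, so
$a+b+q\le\tau/2$. Thus $0\le y_m(x)\le1/2$ and $y_0(x)\ge1/4$. It follows that
$x\in\Delta$ and
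\[
 t_ny_0(x)\ge\tau^2/4\ge1+a^2 .
\]
If $m=1$, then $\tau=q$ and $x\in[-q,0]\subset\Delta$, and
$t_2y_0(x)=\tau(1-x)\ge\tau(1+a)\ge1+a^2$.

\emph{The tangent planes pass above $\Gamma$.} Write $x'=(x_1,\dots,x_{m-1})$. Every
$v\in\Delta$ satisfies $|v_i|\le t_i$, so $|\xi(v)|\le\tau$, and $|v'|^2\le\tau$ by
\eqref{eq:identities}; here $v_i$ denotes a coordinate of $v$. The tangent plane to
the graph of $g$ at $x\in\cX$ is the graph of
\[
 A_x(v)=g(v)+|v-x|^2=1+|x|^2+2(a-\xi(x))\xi(v)-2\langle x',v'\rangle .
\]
For $v\in\Delta$ we obtain
\[
 A_x(v)\ge1+a^2-2b\tau-2\tau\ge1+\tau^2/32-2\tau>1 .
\]
In particular $g(x)=A_x(x)>0$, so $S\subset\Sigma$. The tangent plane contains
$(x,g(x))$ and passes strictly above $\Gamma$ and all other points of $S$. This
proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:orbits}
Among the Fano polytopes in $\R^n$ whose vertices belong to a fixed set of $R$
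points, at most $R^n$ lie in any one $\GL_n(\Z)$-orbit.
\end{lemma}

\begin{proof}
Fix one of these polytopes and $n$ linearly independent vertices of it. A linear
isomorphism onto another one is determined by the images of these vertices.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:count}]
Write $M=M_{n,q}$. If $M\le(100n)^n$, the bounds follow from \eqref{eq:trivial} and
$\rank\Cl(\PP^n)=1$. Otherwise $t_m(t_m+1)\ge M>200^2$, so
Proposition~\ref{prop:paraboloid} applies. Its set $S$ has cardinality
\[
 N\ge\frac{n^2M}{4(4n)^n}\ge150\,n^2 .
\]
The $2^N$ polytopes $\conv(\Gamma\cup S')$, for $S'\subset S$, are distinct. They are
$1/q$-lc and Fano by Lemma~\ref{lem:sandwich}. By Lemma~\ref{lem:orbits},
\[
 \log\cT_{n,1/q}\ge N\log2-n\log(N+n+1)\ge N\log2-n\sqrt{2N}\ge\frac N2
 \ge\frac M{(100n)^n}.
\]
For $S'=S$, the class group has rank at least $N-n\ge N/2$.
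\end{proof}

\part{$\Q$-factorial varieties and examples}\label{part:factorial}

\section{Simplicial polytopes}\label{sec:simplicial}

Deleting points from a paraboloid can create facets that are not simplices. We
therefore keep all the points and change their heights by $\pm1$. In this section
$n\ge3$ is fixed, except in the final proof, and all constants may depend on $n$.

\subsection{A stable triangulation}
The hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$ cut $\R^m$ into unimodular simplices.
This is the \emph{Freudenthal triangulation}. Its simplices have vertices
\[
 z,\quad z+e_{i_1},\quad z+e_{i_1}+e_{i_2},\quad\dots,\quad z+e_{i_1}+\dots+e_{i_m},
\]
where $z\in\Z^m$ and $(i_1,\dots,i_m)$ is a permutation of $(1,\dots,m)$. Put
$e_0=-(e_1+\dots+e_m)$. If two simplices share a facet, their remaining vertices
have the form $r+e_i$ and $r+e_j$, with $0\le i<j\le m$, where $r$ and $r+e_i+e_j$
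are vertices of the common facet. Let
\[
 Q(x)=\sum_ix_i^2+\sum_{i<j}(x_i-x_j)^2 .
\]

\begin{lemma}\label{lem:triangulation}
For $x^0\in\Z^m$ and any function $\sigma:\Z^m\to\{\pm1\}$, put
\[
 g_\sigma(x)=3Q(x^0)-3Q(x-x^0)+\sigma(x)\qquad(x\in\Z^m),
\]
and extend $g_\sigma$ affinely over each Freudenthal simplex. Then $g_\sigma$ is
concave, and these simplices are its maximal domains of linearity. All points
$(x,g_\sigma(x))$ with $x\in\Z^m$ are primitive.
\end{lemma}

\begin{proof}
The symmetric bilinear form of $Q$ takes the value $-1$ on $(e_i,e_j)$ for
$0\le i<j\le m$. Hence
\[
 g_\sigma(r+e_i)+g_\sigma(r+e_j)-g_\sigma(r)-g_\sigma(r+e_i+e_j)\le-6+4<0 .
\]
So $g_\sigma$ is strictly concave across every wall, which gives the first
assertion. The polynomial $3Q(x^0)-3Q(x-x^0)$ has integer coefficients and no
constant term, so \eqref{eq:primitive} gives the second.
\end{proof}

\subsection{The construction}
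We shall let $q$ tend to infinity. To compare different values of $q$, use the
\emph{normalized coordinates}
\[
 (y,z)=\bigl(y_1(x),\dots,y_m(x),\,h/t_n\bigr).
\]
They turn $\Delta$ into the standard simplex $\Delta_0$, with vertices
$u_0,\dots,u_m$, and $\Sigma$ into the fixed simplex
$\Sigma_0=\{y\in\Delta_0,\ |z|\le y_0\}$. Put
\[
 c=\Bigl(\frac1{4m},\dots,\frac1{4m}\Bigr),\qquad \zeta=\frac3{16m},\qquad p=(c,\zeta).
\]
The point $p$ and the points $\bigl((c+u_j)/2,\,3\zeta/4\bigr)$ are interior to
$\Sigma_0$. Choose $w_0,\dots,w_m\in\inte\Sigma_0$ close to the latter points, with
heights in $(0,\zeta)$ and with all their coordinates algebraically independent
over $\Q$. We can then ensure two properties.
\begin{enumerate}[label=(W\arabic*)]
\item If an affine function $A\ge0$ on $\Delta_0$ satisfies $A(c)=\zeta$ and
$A(u_j)=0$, then $w_j$ lies strictly above its graph.
\item If a hyperplane of $\R^n$ contains a rational affine subspace of dimension
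$d\ge-1$, then it contains at most $n-1-d$ of the $w_j$.
\end{enumerate}
Here the empty set has dimension $-1$. For (W1), note that
$A((c+u_j)/2)=\zeta/2$ and that the functions in question form a compact set; so it
suffices to choose the $w_j$ close enough. Property (W2) follows from algebraic
independence.

For large $q$, choose primitive lattice points $w_j^{(q)}$ whose normalized
coordinates converge to $w_j$. To do so, round the $x$-coordinates to integers. Since
$m\ge2$, we have $q/t_m\to0$, so $0<x_m\le t_m$ for large $q$. Now round the height
to an integer $h\equiv1\pmod{x_m}$. This changes $z$ by at most $t_m/t_n$, which
tends to zero.

Put $x_i^0=\lfloor(t_i+1)/(4m)\rfloor-q$. For $\eta>0$ with $\eta q\ge1$, let
\[
 B=\prod_{i=1}^m\bigl[x_i^0-\lfloor\eta t_i\rfloor,\ x_i^0+\lfloor\eta t_i\rfloor\bigr].
\]
This box is a union of Freudenthal simplices. We call the points $(x,g_\sigma(x))$,
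for $x\in B\cap\Z^m$, the \emph{cap points}. Let $P_\sigma$ be the convex hull of
$\Gamma$, the $w_j^{(q)}$ and the cap points.

\begin{proposition}\label{prop:simplicial}
There are $\eta>0$ and $q_0$, depending only on $n$, with the following property. For
all $q\ge q_0$ and all $\sigma$, the polytope $P_\sigma$ is a simplicial $1/q$-lc
Fano polytope, its upper boundary over $B$ is the graph of $g_\sigma$, and every cap
point is a vertex.
\end{proposition}

\begin{idea}
In normalized coordinates the cap is small and almost horizontal. By (W1), no facet
joins it to a vertex of $\Gamma$. A facet can contain several cap points only if it
is almost horizontal in several coordinate directions. By (W2), each such direction
reduces the number of auxiliary vertices that the facet can contain.
\end{idea}

\begin{proof}
Suppose the assertion is false. Then it fails along a sequence of data
$(\eta,q,\sigma)$ with $\eta\to0$ and $\eta q\ge1$. All limits below refer to this
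sequence, and we pass to subsequences freely.

\emph{Step 1: the cap.} We have $y(x^0)\to c$. Also $x_m^0/t_m\to1/(4m)$, while
$x_i^0=o(t_m)$ for $i<m$. Since $Q(e_m)=m$, it follows that
$3Q(x^0)/t_n\to\zeta$. Every Freudenthal simplex has an edge in each direction
$e_i$, so the partial derivatives of $g_\sigma$ on $B$ are $O(\eta t_m)$.
Normalization multiplies the $i$-th partial derivative by $(t_i+1)/t_n\le1/t_m$.
Thus the normalized function $\psi$ corresponding to $g_\sigma|_B$ has gradient
tending uniformly to zero, and its graph converges to the point $p$.

Eventually, therefore, all generating points lie in $\Sigma$, and
Lemma~\ref{lem:sandwich} applies. The affine pieces of $\psi$ converge uniformly on
$\Delta_0$ to the constant $\zeta$. Their graphs eventually pass strictly above
$\Gamma$ and the $w_j^{(q)}$. By Lemma~\ref{lem:triangulation}, the graph of
$g_\sigma$ over each simplex of $B$ is then a facet of $P_\sigma$. So the only
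assertion that can fail is simpliciality. Choose a facet $F$ of $P_\sigma$ with more
than $n$ vertices.

\emph{Step 2: a limiting hyperplane.} Since $\Gamma$ is an $n$-simplex, $F$ contains
a cap point or some $w_j^{(q)}$. These points have positive height and lie over the
interior of $\Delta$. The polytope $P_\sigma$ projects onto $\Delta$, and its lower
boundary is that of $\Gamma$. Hence $F$ is an upper facet.

In normalized coordinates, $F$ lies on the graph of an affine function $A_F\ge0$ on
$\Delta_0$. This function is at most $1$ at a point which stays in a compact subset
of $\inte\Delta_0$. So the $A_F$ are bounded, and we may assume $A_F\to A$. No $w_j$
lies strictly above the graph of $A$. We may also assume that the sets
\[
 J=\{j:w_j^{(q)}\in F\},\qquad E=\{j:F\text{ has a vertex over }v_j\}
\]
are constant. The graph of $A$ contains $w_j$ for $j\in J$, and $(u_j,0)$ for
$j\in E$. The upper facet $F$ has at most one vertex over each $v_j$.

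\emph{Step 3: counting vertices.} If $F$ contains no cap point, apply (W2) to the
affine span of the $(u_j,0)$ with $j\in E$. We get $|E|+|J|\le n$, a contradiction.

If $F$ contains a cap point, then $A(c)=\zeta$, and (W1) gives $E=\varnothing$. Let
$I=\{i:\partial A/\partial y_i=0\}$. The cap points of $F$ correspond to the vertices
of the face of the triangulation on which $\psi-A_F$ attains its maximum $0$. For
$i\notin I$, the function $\psi-A_F$ is eventually strictly monotone in $y_i$. Hence
$y_i$ is constant on this face, and $F$ contains at most $|I|+1$ cap points. On the
other hand, the graph of $A$ contains the rational affine subspace
$p+\Span(e_i:i\in I)$. By (W2), $|J|\le n-1-|I|$. So $F$ has at most $n$ vertices,
again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:factorial}}
The upper bounds follow from Theorem~\ref{thm:count} with $q=\lceil1/\eps\rceil$. For
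the lower bounds take $q=\lfloor1/\eps\rfloor$. Every toric surface is
$\Q$-factorial, so Theorem~\ref{thm:count} covers $n=2$.

Let $n\ge3$. Bounded values of $q$ are covered by \eqref{eq:trivial} and by $\PP^n$,
after adjusting the constants. For large $q$, apply
Proposition~\ref{prop:simplicial}. The number of cap points is
\[
 N=\prod_{i=1}^m(2\lfloor\eta t_i\rfloor+1)\ge\eta^m\,q^{2^{n-1}-1}.
\]
The $2^N$ choices of $\sigma$ on $B\cap\Z^m$ give distinct simplicial polytopes. Their
vertices belong to a fixed set of at most $2N+2n+1$ points. By
Lemma~\ref{lem:orbits},
\[
 \log\cT^{\Q}_{n,1/q}\ge N\log2-n\log(2N+2n+1)\ge N/2
\]
for large $q$. Each of the corresponding varieties is $\Q$-factorial and has Picard
number at least $N-n$. \qed

\section{Examples}\label{sec:examples}

\subsection{Volume and enumeration}

\begin{example}[The largest volume]\label{ex:volume}
The points $(v_0,\pm(t_n-1))$ lie in $\Sigma$, and they are primitive because
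$q\mid t_n$. By Lemma~\ref{lem:sandwich}, the simplex
\[
 \{(x,h):x\in\Delta,\ |h|\le(t_n-1)y_0(x)\}
\]
is a $1/q$-lc Fano polytope. Its volume is
\[
 \frac{2(t_n-1)M_{n,q}}{n!}\ge\frac{M_{n+1,q}}{2\,n!}.
\]
So the volume bound in Theorem~\ref{thm:box} is optimal up to a factor $n^{O(n)}$.
\end{example}

\begin{example}[Volume does not determine the count]\label{ex:volume-count}
Inserting the optimal volume order $q^{2^n-1}$ into the theorem of B\'ar\'any and
Vershik gives the exponent in the middle row below. The last row is the true
exponent of $q$ in $\log\cT_{n,1/q}$.
\[
\begin{array}{@{}lccccc@{}}
\toprule
n&2&3&4&5&6\\
\midrule
(2^n-1)(n-1)/(n+1)&1&7/2&9&62/3&45\\
2^{n-1}-1&1&3&7&15&31\\
\bottomrule
\end{array}
\]
For threefolds, the box has sides of order $q$, $q^2$ and $q^4$. Its volume has order
$q^7$, but it meets only $O(q^3)$ vertical lattice lines.
\end{example}

\subsection{Growth in the dimension}

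\begin{example}[Fixed singularities]\label{ex:dimension}
Fix $q$. The sequence $t_n^{2^{1-n}}$ increases, the sequence $(t_n+1)^{2^{1-n}}$
decreases, and they have a common limit $\theta_q$. Thus
$t_n\le\theta_q^{2^{n-1}}\le t_n+1$, and Theorem~\ref{thm:count} gives
\[
 \log\log\cT_{n,1/q}=2^{n-1}\log\theta_q-\log q+O(n\log n)
\]
with an absolute implied constant. For canonical toric Fano varieties,
$\theta_1=1.5979\ldots$.
\end{example}

\begin{remark}[Scope of the estimates]
We have not optimized the factors $(100n)^{-n}$ and $n^{5n}$, and we do not claim
that $\eps^{2^{n-1}-1}\log\cT_{n,\eps}$ converges as $\eps\to0$. If $1/\eps$ is not an
integer, our results place the growth rate in $n$ between those for
$\lfloor1/\eps\rfloor$ and $\lceil1/\eps\rceil$. The lower constants in
Theorem~\ref{thm:factorial} come from a compactness argument and are not explicit.
\end{remark}

\end{document}
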